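\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\rset}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Langevin approximation of Ehrenfest dynamics]{A SHORT PROOF AND A CORRECTION OF THE LANGEVIN APPROXIMATION OF EHRENFEST DYNAMICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ehrenfest dynamics; Langevin equation; Born-Oppenheimer dynamics; adiabatic theorem; electronic friction.}

\subjclass[2020]{82C31, 81Q15, 60H10.}


\begin{abstract}
A theorem of Szepessy states that Langevin dynamics approximates Ehrenfest dynamics with random electron data, with weak error $o(M^{-1/2})$ on bounded time intervals, where $M$ is the nuclei-electron mass ratio. Two explicit examples show that the printed hypotheses are insufficient. We correct them, by changing one denominator and limiting the rate of variation of the electron eigenbasis, and give a short proof of the corrected theorem. The original gap condition is kept, and the exponent in the new condition is optimal. The proof compares both dynamics with a single Born-Oppenheimer path. It also shows that the friction matrix vanishes asymptotically along that path.
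\end{abstract}

\maketitle

\section{Introduction to the Langevin Limit of Ehrenfest Dynamics}\label{intro}

{\it Ehrenfest dynamics} couples $N$ classical nuclei, with positions and momenta $Z^\tau=(X^\tau,p^\tau)\in\rset^{6N}$ at time $\tau$, to a normalized electron wave function $\psi^\tau$. Let $H(X)$ be the self-adjoint electron Hamiltonian, $\lambda_0(X)$ its lowest eigenvalue and $M\gg1$ the mass ratio. With $\tilde H:=H-\lambda_0$ and $\epsilon:=M^{-1/2}$, the equations on the time scale of the nuclei are
\begin{equation}\label{ehrenfest}
\dot X=p,\qquad
\dot p=-\partial_X\lambda_0(X)-\langle\psi,\partial_X\tilde H(X)\psi\rangle,\qquad
i\epsilon\dot\psi=\tilde H(X)\psi .
\end{equation}
They conserve the energy $p\cdot p/2+\lambda_0+\langle\psi,\tilde H\psi\rangle$. Omitting the force that contains $\psi$ gives the {\it Born-Oppenheimer path} $\bar Z=(\bar X,\bar p)$,
\[
\dot{\bar X}=\bar p,\qquad \dot{\bar p}=-\partial_X\lambda_0(\bar X).
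\]
Adding friction and noise at temperature $T$ gives the {\it Langevin dynamics} $Z_L=(X_L,p_L)$,
\begin{equation}\label{langevin}
\begin{split}
dX_L&=p_L\,d\tau,\\
dp_L&=-\partial_X\lambda_0(X_L)\,d\tau-\epsilon K(X_L)p_L\,d\tau+\sqrt{2T\epsilon}\,K^{1/2}(X_L)\,dW,
\end{split}
\end{equation}
where $W$ is a standard Wiener process in $\rset^{3N}$. All three start from the same deterministic point $Z^0$, and we study them on a fixed interval $[0,\cT]$. The symbols $\Ord$ and $o$ refer to $M\to\infty$, uniformly in time and in the random data, and $C$ denotes constants with the same uniformity.

Building on the heat bath model of Zwanzig \cite{zwanzig}, Szepessy gave a formula for $K$ and stated, in Theorem 4.1 of Ref.~\cite{szepessy}, that expected observables of \eqref{ehrenfest} and \eqref{langevin} differ by $o(M^{-1/2})$. His argument differentiates the coupled system with respect to each random coefficient and estimates the Green's function of the linearization. It then matches the covariance of the force with the friction kernel, using also an infinite adiabatic expansion. We know of no other proof. Hoel and Szepessy \cite{hoel} later proved a related result for a different model, an infinite harmonic lattice.

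The aim of this work is a shorter proof of Szepessy's theorem. We do not obtain the statement exactly as printed, because that statement is false. Theorem \ref{thm} has the same conclusion, initial data, friction matrix and gap condition, but it alters one hypothesis and adds another. Section \ref{examples} shows that neither change can be omitted, and Remark \ref{reading} lists the regularity conventions that we make explicit. The separate long time result, Theorem 4.3 of Ref.~\cite{szepessy}, is not treated.

The proof rests on three observations.
\begin{itemize}
\item The oscillating force is a time derivative up to a small remainder, so that a shift of the momentum removes it path by path.
\item The shift has negligible mean, by the sign symmetry of the initial data. No covariance is computed and no solution is differentiated with respect to the data.
\item The friction integral is also a time derivative up to a small remainder. Hence $K=o(1)$ along the path, and no fluctuation-dissipation identity is needed.
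\end{itemize}

The tools are classical. Integration by parts in the moving eigenbasis goes back to the adiabatic theorem, see Ref.~\cite{kato}. The repeated unitary transformations in Section \ref{adiabatic} are the adiabatic iteration of Refs.~\cite{berry,nenciu}; Ref.~\cite{cjr} applies it formally to Ehrenfest dynamics, in the same exponential form. The shifted momentum is the canonical momentum for the vector potential of Ref.~\cite{mead}, cf. Ref.~\cite{allahverdyan}. Berry and Robbins \cite{berry_robbins} observed that a quantum system with discrete spectrum exerts no first order friction. Our version, for a shrinking gap, uses an operator form of Glaeser's inequality \cite{glaeser}. For a fixed Hamiltonian with a smooth spectral decomposition, Bornemann and Sch\"utte \cite{bornemann} proved the Born-Oppenheimer limit of \eqref{ehrenfest}, and Nettesheim \cite{nettesheim} gave a second order expansion. The representation of the weak error by a Kolmogorov residual is taken from Ref.~\cite{szepessy}, although we evaluate it along a different path. No result from these works is assumed below.

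Section \ref{data} specifies the model and states the theorem. Section \ref{estimates} contains the proof and ends with the two examples.

\section{Assumptions on the Ehrenfest Model and the Main Result}\label{data}

All data, including $N$, $T$ and $H$, may depend on $M$. We write $|\cdot|$ for the maximum norm, $|\cdot|_1$ for the sum of the absolute values of all entries, and $\|\cdot\|$ for Hilbert space and operator norms. Derivatives and bilinear forms are measured on directions $\xi\in\rset^{3N}$ with $|\xi|\le1$; for instance $\|K\|=\sup_{|\xi|,|\zeta|\le1}|\xi\cdot K\zeta|$. The estimates are then uniform in $N$. We suppose throughout that $T$ and $|p^0|$ are $\Ord(1)$, and that the force $\partial_X\lambda_0$ and its first two derivatives are $\Ord(1)$ in the maximum norm.

The electron Hilbert space may have finite or infinite dimension. It has an orthonormal basis of smooth eigenfunctions,
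\[
\tilde H\Psi_n=\tilde\lambda_n\Psi_n,\qquad 0=\tilde\lambda_0<\tilde\lambda_1<\cdots,\qquad
\langle\Psi_n,\partial_X\Psi_n\rangle=0 .
\]
The last relation holds automatically for real eigenfunctions, and it is used also in Section 5 of Ref.~\cite{szepessy}. Let $U(X)$ be the unitary map with columns $\Psi_n(X)$ and let $\Lambda:=\mathrm{diag}(\tilde\lambda_n)$, so that $\tilde H=U\Lambda U^*$.

\subsection{Random Initial Data}
The initial wave function is
\begin{equation}\label{initial}
\psi^0=\sum_{j=0}^J\tilde\gamma_j\Psi_j(X^0),\qquad
\tilde\gamma_j:=\gamma_j\Big(\sum_{n=0}^J|\gamma_n|^2\Big)^{-1/2},\qquad \gamma_0=1 .
\end{equation}
The complex random variables $\gamma_1,\ldots,\gamma_J$ are independent, and
\begin{equation}\label{gamma}
\gamma_j \mbox{ and } -\gamma_j \mbox{ have the same law},\qquad
|\gamma_j|^2\le 6T/\tilde\lambda_j(X^0).
\end{equation}
This includes the truncated normal and the uniform data in (4.11) of Ref.~\cite{szepessy}.

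\subsection{The Friction Matrix}
Let $S_{\tau,\sigma}$ be the unitary solution operator of $i\epsilon\dot\varphi=\tilde H(X^\tau)\varphi$ along the Ehrenfest path, and define the friction integral
\[
\mathcal K^\tau_{kl}:=\frac2\epsilon\int_0^\tau
\Re\big\langle S_{\tau,\sigma}\partial_{X_l}\Psi_0(X^\sigma),\tilde H(X^\tau)\partial_{X_k}\Psi_0(X^\tau)\big\rangle\,d\sigma .
\]
The matrix $K(X)$ in \eqref{langevin} is symmetric, positive semi-definite and Lipschitz continuous with constant $\Ord(1)$. In (4.14) of Ref.~\cite{szepessy} it is assumed that $K(X^\tau)=\E[\lim\mathcal K^\tau\,|\,X^\tau]$, with dominated convergence. We need only the averaged form
\begin{equation}\label{friction}
\int_0^{\cT}\big\|\E[\mathcal K^\tau-K(X^\tau)]\big\|\,d\tau=o(1).
\end{equation}

\subsection{The Approximation Theorem}
The gap and smoothness conditions are, uniformly in $X$,
\begin{equation}\label{gap}
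\begin{split}
&\tilde\lambda_{n+1}-\tilde\lambda_n\ge c \mbox{ for all } n,\qquad 1\le c^{-1}=o(M^{1/5}),\\
&\|\partial_X^j\tilde H\|=\Ord(1)\mbox{ for each } j\ge1 .
\end{split}
\end{equation}
Thus $\dot p$ and $p$ are bounded, and $X^\tau$ and $\bar X^\tau$ stay in a ball $\mathcal B$ of radius $\Ord(1)$ around $X^0$. To measure how fast the eigenbasis varies, choose $\alpha\in[1,c^{-1}]$ such that
\[
\|\partial_X^jU\|=\Ord(\alpha^j)\quad\mbox{for each } j\ge1 .
\]
The choice $\alpha=c^{-1}$ is always possible, see Remark \ref{crude}. The two remaining conditions are
\begin{align}
\mu:=\sup_{X\in\mathcal B}\ \sum_{j=1}^J\frac{T\,|\partial_X\tilde\lambda_j(X)|_1}{\tilde\lambda_j(X^0)}&=o(M^{-1/2}),\label{parallel}\\
\alpha/c&=o(M^{1/4}).\label{basis}
\end{align}

These are the two corrections. The first condition in (4.16) of Ref.~\cite{szepessy} is \eqref{parallel} with $\tilde\lambda_j(X)$ in the denominator. That version implies ours whenever $T\ge M^{-1/2}$, since it then gives $|\partial_X\log\tilde\lambda_j|_1=o(1)$ for $1\le j\le J$. This covers the slowly decreasing temperatures discussed there. Condition \eqref{basis} is new. It allows the whole range $c^{-1}=o(M^{1/5})$ if the eigenbasis is uniformly smooth, and more generally if $\alpha=\Ord(M^{1/20})$. It holds automatically if $c^{-1}=o(M^{1/8})$.

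For a bounded observable $g:\rset^{6N}\to\rset$, which may contain $Z^0$ as a parameter, let $u(z,\tau):=\E[g(Z_L^{\cT})\,|\,Z_L^\tau=z]$. As in Ref.~\cite{szepessy}, $u$ is taken to be a classical solution of the Kolmogorov backward equation
\begin{equation}\label{kolmogorov}
\partial_\tau u+p\cdot\partial_Xu-(\partial_X\lambda_0+\epsilon Kp)\cdot\partial_pu+\epsilon T\,\mathrm{tr}(K\partial_{pp}u)=0,\qquad u(\cdot,\cT)=g .
\end{equation}
This is needed only in the tube that appears in \eqref{du}.

\begin{theorem}\label{thm}
Let the electron data satisfy \eqref{initial}-\eqref{gamma}, and assume the friction limit \eqref{friction} and the conditions \eqref{gap}-\eqref{basis}. Then
\[
\big|\E[g(X^{\cT},p^{\cT})]-\E[g(X_L^{\cT},p_L^{\cT})]\big|=o(M^{-1/2})
\]
for every bounded $g$ such that, along the Ehrenfest solution,
\begin{equation}\label{du}
\int_0^{\cT}\sup_{|z-Z^\tau|\le M^{-1/4}}
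\big(|\partial_pu|_1+|\partial_{pp}u|_1+|\partial_{Xp}u|_1\big)(z,\tau)\,d\tau=\Ord(1).
\end{equation}
\end{theorem}

\begin{remark}\label{reading}
Ref.~\cite{szepessy} leaves some regularity implicit, and we have fixed it as follows. Smoothness of $\tilde H$, $\lambda_0$ and $K$ is uniform in $M$. Derivatives of $\tilde H$ are bounded in operator norm and in all directions $|\xi|\le1$. For growing $N$ this is more than a componentwise bound; Lemma 5.3 of that work also needs bounds in the direction $p$. The bound \eqref{du} is its condition (4.20), read in a shrinking tube around the solution. On the other hand, its condition $\sum_{j=1}^JT/\tilde\lambda_j=o(1)$ and the values of the variances are not used here.
\end{remark}

\section{Estimates of the Weak Error}\label{estimates}

Set
\[
\kappa:=c^{-1},\qquad \eta:=\epsilon\alpha\kappa,\qquad \theta:=\epsilon\kappa^2 .
\]
The number $\eta$ will bound the transition amplitudes between electron levels, and $\theta$ is the gain from one integration by parts. The gap condition gives
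\begin{equation}\label{small1}
\epsilon\alpha\le\eta\le\theta=o(1),\qquad \alpha\theta^3=\eta\,\epsilon^2\kappa^5=o(\eta),
\end{equation}
while \eqref{basis} says that
\begin{equation}\label{small2}
\alpha^2\theta=\eta^2/\epsilon=o(1).
\end{equation}
Sections \ref{frame} and \ref{adiabatic} use only \eqref{gap}, and neither \eqref{parallel} nor \eqref{basis}.

\subsection{The Dynamics in the Electron Eigenbasis}\label{frame}
Let $b:=U(X)^*\psi$, $A_k:=U^*\partial_{X_k}U$ and $\Omega:=\sum_kp_kA_k$. The operators $A_k$ and $\Omega$ are anti-Hermitian with zero diagonal, and
\begin{align}
i\epsilon\dot b&=(\Lambda-i\epsilon\Omega)b,\label{b_eq}\\
U^*(\partial_{X_k}\tilde H)U&=\partial_{X_k}\Lambda-[\Lambda,A_k].\label{force}
\end{align}
For a time dependent operator $F$, equation \eqref{b_eq} yields
\begin{equation}\label{heisenberg}
\frac{d}{d\tau}\langle b,Fb\rangle=\Big\langle b,\Big(\frac i\epsilon[\Lambda,F]+[\Omega,F]+\dot F\Big)b\Big\rangle .
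\end{equation}
An unbounded $\Lambda$ causes no difficulty. The solution stays in its domain, because $\tilde H(X)-\tilde H(X^0)$ is bounded and smooth. The operators that we commute with $\Lambda$ are bounded with bounded commutator, so they and their exponentials preserve this domain.

Let $\cS$ be the class of smooth operator valued functions $B(X,p)$ such that
\[
\|\partial_X^j\partial_p^lB\|=\Ord(\kappa^j)\quad\mbox{for each } j,l\ge0 \mbox{ and bounded } p,
\]
and write $B\in s\cS$ if $B/s\in\cS$. The class is closed under products and under taking the diagonal part, and $p\cdot\partial_X$ maps it into $\kappa\cS$. By the definition of $\alpha$, we have $A_k,\Omega\in\alpha\cS$ and $\partial_{X_k}\Omega\in\alpha^2\cS$. Define
\[
(QB)_{mn}:=\frac{B_{mn}}{\tilde\lambda_m-\tilde\lambda_n}\quad\mbox{for } m\ne n,\qquad (QB)_{nn}:=0,
\]
so that $[\Lambda,QB]$ is the off-diagonal part of $B$.

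\begin{lemma}\label{osc_lemma}
If $B\in\cS$, then $QB\in\kappa\cS$. If in addition $B$ has zero diagonal, then
\[
\int_0^\tau\langle b^\sigma,B(Z^\sigma)b^\sigma\rangle\,d\sigma=\Ord(\theta).
\]
\end{lemma}

\begin{proof}
By \eqref{force}, $\partial_X\Lambda$ is the diagonal part of $U^*(\partial_X\tilde H)U$. The derivatives of $\tilde\lambda_n$ of order $j\ge1$ are therefore $\Ord(\kappa^{j-1})$, uniformly in $n$. Since $|\tilde\lambda_m-\tilde\lambda_n|\ge c|m-n|$, the derivatives of $(\tilde\lambda_m-\tilde\lambda_n)^{-1}$ of order $j\ge0$ are $\Ord(\kappa^{j+1}/|m-n|)$.

Suppose that $F$ is a bounded operator and $|\omega_{mn}|\le|m-n|^{-1}$. By the Cauchy-Schwarz inequality, all absolute row and column sums of $(\omega_{mn}F_{mn})_{m\ne n}$ are at most $\pi\|F\|/\sqrt3$. By Schur's test, the same number bounds its operator norm. Leibniz' rule now gives $QB\in\kappa\cS$.

For the second claim, integrate \eqref{heisenberg} with $F=QB$ and multiply by $\epsilon$. Here $[\Lambda,F]=B$, while $F$, $[\Omega,F]$ and $\dot F$ are $\Ord(\kappa^2)$.
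\end{proof}

\begin{remark}\label{crude}
Equation \eqref{force} gives $\partial_XU=-U\,Q\big(U^*(\partial_X\tilde H)U\big)$. The estimate of $j$ derivatives of $QB$ above uses at most $j$ derivatives of $B$ and $U$. Induction on $j$ therefore shows that \eqref{gap} alone implies $\|\partial_X^jU\|=\Ord(\kappa^j)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm}}
The theorem follows from three estimates relative to the Born-Oppenheimer path.

\begin{lemma}\label{main_lemma}
Under the assumptions \eqref{initial}-\eqref{basis},
\[
|Z^\tau-\bar Z^\tau|=\Ord(\epsilon\alpha),\qquad
|\E[Z^\tau]-\bar Z^\tau|=o(\epsilon),\qquad
\|K(\bar X^\tau)\|=o(1).
\]
\end{lemma}

Assume the lemma, and note that $(\epsilon\alpha)^2\le\eta^2=o(\epsilon)$. We join $Z^0$ to $Z^{\cT}$ by a path that does not oscillate. Let $h$ be the cubic polynomial in $\tau$ for which $(h,\dot h)$ equals $0$ at $\tau=0$ and $Z^{\cT}-\bar Z^{\cT}$ at $\tau=\cT$, and put $Y:=\bar X+h$. Since $h$ is linear in $Z^{\cT}-\bar Z^{\cT}$, the functions $h,\dot h,\ddot h$ have size $\Ord(\epsilon\alpha)$ and mean $o(\epsilon)$. The same then holds for
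\[
w:=\ddot Y+\partial_X\lambda_0(Y)=\ddot h+\partial_{XX}\lambda_0(\bar X)h+\Ord(\epsilon^2\alpha^2).
\]
For large $M$, both $(Y,\dot Y)$ and $\bar Z$ lie in the tube of \eqref{du}. The chain rule and \eqref{kolmogorov} give
\[
g(Z^{\cT})-u(Z^0,0)=\int_0^{\cT}\Big(w\cdot\partial_pu+\epsilon K\dot Y\cdot\partial_pu-\epsilon T\,\mathrm{tr}(K\partial_{pp}u)\Big)(Y,\dot Y,\tau)\,d\tau .
\]
The two terms with $K$ contribute $o(\epsilon)$, because $\|K(Y)\|=o(1)$. In the first term, replace $\partial_pu(Y,\dot Y,\tau)$ by the deterministic vector $\partial_pu(\bar Z^\tau,\tau)$. By \eqref{du}, this changes the integral by $\Ord(\epsilon^2\alpha^2)$. Hence
\[
\E[g(Z^{\cT})]-\E[g(Z_L^{\cT})]=\int_0^{\cT}\E[w^\tau]\cdot\partial_pu(\bar Z^\tau,\tau)\,d\tau+o(\epsilon)=o(\epsilon),
\]
which is Theorem \ref{thm}.

\begin{proof}[Proof of Lemma \ref{main_lemma}]
We use the adiabatic estimate proved in Lemma \ref{adiabatic_lemma}: for a real diagonal $\Theta^\tau$,
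\begin{equation}\label{adiabatic_est}
b^\tau=e^{-i\Theta^\tau}b^0+\Ord(\eta),\qquad
\Theta^\tau=\frac1\epsilon\int_0^\tau\Lambda(X^\sigma)\,d\sigma+\Ord(\alpha\theta).
\end{equation}

{\it The first estimate: the paths.}
Define the shifted momentum
\[
P:=p+\epsilon a,\qquad a_k:=i\langle b,A_kb\rangle\in\rset,\qquad |a|=\Ord(\alpha).
\]
By \eqref{force} and \eqref{heisenberg},
\[
\begin{split}
\dot p_k&=-\partial_{X_k}\lambda_0-\langle b,(\partial_{X_k}\Lambda)b\rangle+\langle b,[\Lambda,A_k]b\rangle,\\
\epsilon\dot a_k&=-\langle b,[\Lambda,A_k]b\rangle+i\epsilon\langle b,([\Omega,A_k]+\dot A_k)b\rangle .
\end{split}
\]
The expression $\partial_{X_l}A_k+A_lA_k=U^*\partial_{X_lX_k}U$ is symmetric in $k$ and $l$, so that $[\Omega,A_k]+\dot A_k=\partial_{X_k}\Omega$. Adding the two equations, we obtain the exact system
\[
\dot X=P-\epsilon a,\qquad
\dot P_k=-\partial_{X_k}\lambda_0-\langle b,(\partial_{X_k}\Lambda)b\rangle+i\epsilon\langle b,(\partial_{X_k}\Omega)b\rangle .
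\]
The operators $A_k$ and $\partial_{X_k}\Omega$ have zero diagonal. By Lemma \ref{osc_lemma} and \eqref{small2}, the time integrals of the two terms with a factor $\epsilon$ are $\Ord(\epsilon\alpha^2\theta)=o(\epsilon)$. For the diagonal term, \eqref{adiabatic_est} and \eqref{gamma} give
\[
|\langle b,(\partial_{X_k}\Lambda)b\rangle|\le2\sum_{j=1}^J|\partial_{X_k}\tilde\lambda_j|\,|\tilde\gamma_j|^2+C\eta^2\le12\mu+C\eta^2=o(\epsilon).
\]
Consequently, on every path,
\begin{equation}\label{integrated}
X^\tau=X^0+\int_0^\tau P^\sigma d\sigma+o(\epsilon),\qquad
P^\tau=P^0-\int_0^\tau\partial_X\lambda_0(X^\sigma)\,d\sigma+o(\epsilon).
\end{equation}
The difference $\Delta:=(X,P)-\bar Z$ starts at $(0,\epsilon a^0)$, so Gr\"onwall's lemma gives $|\Delta|=\Ord(\epsilon\alpha)$. Since $Z-\bar Z=\Delta-(0,\epsilon a)$, the first estimate follows.

{\it The second estimate: the mean.}
Let $L^\sigma$ be the Jacobian of the Born-Oppenheimer vector field at $\bar Z^\sigma$. It is deterministic and bounded. As $|\Delta|^2=o(\epsilon)$, Taylor expansion in \eqref{integrated} gives $\Delta^\tau=\Delta^0+\int_0^\tau L^\sigma\Delta^\sigma d\sigma+o(\epsilon)$. Take expectations and use Gr\"onwall's lemma again to get $|\E[\Delta^\tau]|\le C\epsilon|\E[a^0]|+o(\epsilon)$. It remains to show that $\E[a^\tau]=o(1)$ for $0\le\tau\le\cT$.

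To this end, freeze the phases along $\bar X$:
\[
\bar b^\tau:=\exp\Big(-\frac i\epsilon\int_0^\tau\Lambda(\bar X^\sigma)\,d\sigma\Big)b^0,\qquad
\bar a_k:=i\langle\bar b,A_k(\bar X)\bar b\rangle .
\]
The variable $\bar a_k$ is a deterministic linear combination of the products $\tilde\gamma_m^*\tilde\gamma_n$ with $m\ne n$. Each product is odd in $\gamma_{\max(m,n)}$, so $\E[\bar a]=0$.

Consider the phase differences $d_j:=\epsilon^{-1}\int_0^\tau\big(\tilde\lambda_j(X^\sigma)-\tilde\lambda_j(\bar X^\sigma)\big)d\sigma$. We have $d_0=0$ and, by the first estimate,
\[
|d_j|\le C\alpha\int_0^\tau\!\!\int_0^1\big|\partial_X\tilde\lambda_j\big(\bar X^\sigma+s(X^\sigma-\bar X^\sigma)\big)\big|_1\,ds\,d\sigma\le C\alpha .
\]
Using one of these two bounds for each factor of $d_j^2$, we find $\sum_j|\tilde\gamma_j|^2d_j^2\le C\alpha^2\mu$. With \eqref{adiabatic_est}, this gives $\|b-\bar b\|=\Ord(\alpha\theta+\alpha\sqrt\mu)$. Moreover $\|A_k(X)-A_k(\bar X)\|=\Ord(\epsilon\alpha^3)=\Ord(\alpha^2\theta)$. Therefore
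\[
|a-\bar a|=\Ord(\alpha^2\theta+\alpha^2\sqrt\mu)=o(1),
\]
by \eqref{small2}, \eqref{parallel} and $\alpha^2\le\alpha\kappa=o(\epsilon^{-1/2})$.

{\it The third estimate: the friction.}
Fix $\xi$ with $|\xi|\le1$, and set
\[
y^\tau:=\xi\cdot\partial_X\Psi_0(X^\tau),\qquad f^\tau:=\int_0^\tau S_{\tau,\sigma}y^\sigma d\sigma .
\]
Then $\tilde Hf=i\epsilon(\dot f-y)$. Since $\Re\langle iy,y\rangle=0$,
\begin{equation}\label{derivative}
\xi\cdot\mathcal K^\tau\xi=\frac2\epsilon\Re\langle\tilde Hf,y\rangle
=2\frac{d}{d\tau}\Re\langle if,y\rangle-2\Re\langle if,\dot y\rangle .
\end{equation}

We claim that $\|f\|=\Ord(\theta)$. Let a prime denote the derivative in any direction $\zeta$ with $|\zeta|\le1$. Taylor's formula gives
\[
0\le\tilde H(X\pm\sqrt c\,\zeta)\le\tilde H(X)\pm\sqrt c\,\tilde H'(X)+Cc .
\]
For $G:=c(\tilde H+c)^{-1}$ this implies $\|G^{1/2}\tilde H'G^{1/2}\|=\Ord(\sqrt c)$. From $G'=-\kappa G\tilde H'G$ and its derivative we obtain $\|\partial_X^jG\|=\Ord(\kappa^{j/2})$ for $j=0,1,2$.

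Let $\Pi$ be the projection on $\Psi_0$, and let $\tilde H^{-1}$ be the inverse of $\tilde H$ on $\Psi_0^\perp$, extended by zero. The spectrum of $G$ lies in $[0,1/2]\cup\{1\}$. Both $\Pi$ and $c\tilde H^{-1}$ are fixed functions of $G$, holomorphic near this set: they equal $0$ and $t/(1-t)$ near $[0,1/2]$, and $1$ and $0$ near $1$, respectively. By Cauchy's formula, they satisfy the same derivative bounds as $G$. Since $y=(\xi\cdot\partial_X\Pi)\Psi_0$, it follows that
\[
\|y\|=\Ord(\kappa^{1/2}),\qquad \|\dot y\|=\Ord(\kappa),\qquad
\|\tilde H^{-1}y\|+\Big\|\frac{d}{d\tau}(\tilde H^{-1}y)\Big\|=\Ord(\kappa^2).
\]
As $y\perp\Psi_0$, we have $f^\tau=-i\epsilon\int_0^\tau(\partial_\sigma S_{\tau,\sigma})(\tilde H^{-1}y)^\sigma d\sigma$. One integration by parts proves the claim.

By the definition of $\alpha$, also $\|y\|+\|\dot y\|=\Ord(\alpha^2)$. Integration of \eqref{derivative} thus yields
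\begin{equation}\label{no_friction}
\int_0^{\cT}\xi\cdot\mathcal K^\tau\xi\,d\tau=\Ord\big(\theta\min(\alpha^2,\kappa)\big)=o(1).
\end{equation}
Now \eqref{friction}, the first estimate and the Lipschitz continuity of $K$ give
$\int_0^{\cT}\xi\cdot K(\bar X^\tau)\xi\,d\tau=o(1)$, uniformly in $\xi$. The integrand is non-negative and uniformly Lipschitz in $\tau$, so it is uniformly $o(1)$. Finally, $\|K\|=\sup_{|\xi|\le1}\xi\cdot K\xi$ because $K$ is positive semi-definite.
\end{proof}

\begin{remark}
In Ref.~\cite{szepessy}, the accuracy $o(M^{-1/2})$ is interpreted as detecting the friction. Lemma \ref{main_lemma} shows that, in Theorem \ref{thm}, the friction force is itself $o(M^{-1/2})$. The reason is the gap condition: $\mathcal K^\tau$ integrates over the fast time $\tau M^{1/2}$, which is much longer than the time $c^{-1}$ needed to resolve individual levels. Indeed, if $c^{-1}=o(M^{1/6})$, then $\theta\kappa=o(1)$ and \eqref{no_friction} holds without \eqref{parallel} and \eqref{basis}. In Ref.~\cite{hoel}, where the friction is not zero, the infinite bath limit is taken first.
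\end{remark}

\subsection{The Adiabatic Approximation}\label{adiabatic}
This section proves \eqref{adiabatic_est}. We keep the first correction term, since it is needed in Section \ref{examples}. Let $B_0:=-i\epsilon Q\Omega\in\eta\cS$ and $\nu:=\sup_\tau|\dot p^\tau|=\Ord(1)$.

\begin{lemma}\label{adiabatic_lemma}
Assume \eqref{gap}. There is a real diagonal operator
$\Theta^\tau=\epsilon^{-1}\int_0^\tau\Lambda(X^\sigma)d\sigma+\Ord(\alpha\theta)$
such that every normalized solution of the linear equation \eqref{b_eq} along the Ehrenfest path satisfies
\[
\big(I+B_0(Z^\tau)\big)b^\tau=e^{-i\Theta^\tau}\big(I+B_0(Z^0)\big)b^0+\Ord(\eta\nu)+o(\eta).
\]
In particular, \eqref{adiabatic_est} holds.
\end{lemma}

\begin{proof}
For $j=0,1,2,3$ we construct unit vectors $\phi_j$ with
\[
i\epsilon\dot\phi_j=(\Lambda+D_j+R_j)\phi_j+\Ord(\epsilon\eta\nu),
\]
where $D_j\in\epsilon\alpha\theta\cS$ is real and diagonal, and $R_j\in\epsilon\alpha\theta^j\cS$ is Hermitian with zero diagonal. Start from $\phi_0=b$, $D_0=0$ and $R_0=-i\epsilon\Omega$.

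Given step $j$, the operator $B=B_j:=QR_j$ is anti-Hermitian and belongs to $\eta\theta^j\cS$, by Lemma \ref{osc_lemma}. The power series shows that $e^{sB}-I\in\eta\theta^j\cS$ for $|s|\le1$. Since $[B,\Lambda]=-R_j$,
\[
e^B\Lambda e^{-B}=\Lambda-\int_0^1e^{sB}R_je^{-sB}ds .
\]
Hence $\phi_{j+1}:=e^B\phi_j$ has, up to the inherited error $\Ord(\epsilon\eta\nu)$, the Hamiltonian $\Lambda+D_j+F+i\epsilon(\dot p\cdot\partial_pe^B)e^{-B}$, where
\[
F:=(e^BD_je^{-B}-D_j)+\int_0^1\big(e^BR_je^{-B}-e^{sB}R_je^{-sB}\big)ds+i\epsilon(p\cdot\partial_Xe^B)e^{-B}.
\]
The term with $\dot p$ is $\Ord(\epsilon\eta\nu)$ and joins the error, so $\dot p$ is never differentiated. The first two terms of $F$ lie in $\epsilon\alpha\,\eta\theta^j\cS$ and the third in $\epsilon\kappa\,\eta\theta^j\cS$. As $\alpha\le\kappa$ and $\kappa\eta=\alpha\theta$, the Hermitian operator $F$ lies in $\epsilon\alpha\theta^{j+1}\cS$. Add its diagonal part to $D_j$ to obtain $D_{j+1}$, and let $R_{j+1}$ be its off-diagonal part.

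After three steps, $\|R_3\|/\epsilon=\Ord(\alpha\theta^3)=o(\eta)$ by \eqref{small1}. With $\Theta^\tau:=\epsilon^{-1}\int_0^\tau(\Lambda+D_3)\,d\sigma$, Duhamel's formula gives
\[
\phi_3^\tau=e^{-i\Theta^\tau}\phi_3^0+\Ord(\eta\nu)+o(\eta).
\]
The lemma follows, because $\phi_3=e^{B_2}e^{B_1}e^{B_0}b=(I+B_0)b+\Ord(\eta\theta)$.
\end{proof}

\subsection{A Motivation for the Two Corrections}\label{examples}
We give two examples that satisfy the hypotheses of Theorem 4.1 in Ref.~\cite{szepessy}, also with the conventions of Remark \ref{reading}, and violate its conclusion. Its two conditions on the temperature are
\begin{equation}\label{printed}
T\sup_X\sum_{j=1}^J\frac{|\partial_X\tilde\lambda_j(X)|_1}{\tilde\lambda_j(X)}=o(\epsilon),\qquad
\sum_{j=1}^J\frac{T}{\tilde\lambda_j}=o(1).
\end{equation}

In both examples $\lambda_0=0$, and $\tilde H$ is a real matrix that depends only on the first coordinate $x$ of $X$, with each derivative bounded uniformly in $M$. The number $N$ is arbitrary. Take
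\[
X^0=0,\qquad p^0=(1,0,\ldots,0),\qquad \cT=1,\qquad J=\lceil\sqrt{\log M}\,\rceil .
\]
The real and imaginary parts of $\gamma_j$ are independent, centered and uniformly distributed with variance $T/\tilde\lambda_j(0)$. The observable is a smooth compactly supported function of $p_1$ that equals $p_1^2/2$ for $|p_1|\le2$.

The ground state $\Psi_0$ will be constant. Thus $\mathcal K^\tau=K=0$, the Langevin momentum is constant, $u=g$, and \eqref{du} holds. The Ehrenfest force will be $o(1)$, so that $x^1=1+o(1)$. By conservation of energy, the weak error is
\begin{equation}\label{energy}
\mathcal E:=\E[g(Z_L^1)]-\E[g(Z^1)]
=\E\big[\langle\psi^1,\tilde H(X^1)\psi^1\rangle-\langle\psi^0,\tilde H(X^0)\psi^0\rangle\big].
\end{equation}

\subsubsection{The Denominator in \eqref{parallel}}
Let $c=1/\log M$, $T=\epsilon c$ and
\[
\tilde H=\mathrm{diag}\big(0,\ c+\sin^2x,\ 2+2/J,\ 2+3/J,\ldots,\ 3\big).
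\]
Then \eqref{gap} holds, and so does \eqref{basis} with $\alpha=1$. The first expression in \eqref{printed} is at most $T/\sqrt c=o(\epsilon)$, and the second is at most $\epsilon+TJ=o(1)$. The populations $|b_j|^2$ are constant in time, the force is $\Ord(\epsilon)$, and $\E[|\tilde\gamma_1|^2]=(2+o(1))\epsilon$. Hence
\[
\mathcal E=\big(2\sin^21+o(1)\big)M^{-1/2},
\]
which is not $o(M^{-1/2})$.

\subsubsection{The Exponent in \eqref{basis}}
Let $T=1/\log M$ and $c=M^{-\beta}$ with $1/6<\beta<1/5$, and take
\[
\tilde H=\mathrm{diag}\Big(0,\frac1J,\ldots,\frac{J-1}J\Big)\oplus
\begin{pmatrix}1+c&\sqrt c\,\sin x\\ \sqrt c\,\sin x&1+\sin^2x\end{pmatrix}.
\]
The eigenvalues are $\tilde\lambda_j=j/J$ for $j\le J$ and $\tilde\lambda_{J+1}=1+c+\sin^2x$, so \eqref{gap} holds. The levels $j\le J$ are constant and $TJ(1+\log J)\to0$, so both \eqref{parallel} and \eqref{printed} hold. The last two eigenvectors rotate through the angle $\arctan(\sin x/\sqrt c)$. Hence we may take $\alpha=c^{-1/2}$, which gives $\eta=\epsilon c^{-3/2}$, and
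\[
|(B_0)_{J+1,J}|=\frac{\epsilon\sqrt c\,|p_1\cos x|}{(c+\sin^2x)^2}.
\]
This entry equals $\eta$ at $\tau=0$ and is $\Ord(\epsilon)=o(\eta)$ at $\tau=1$.

The last block carries the constant total population $|\tilde\gamma_J|^2\le6T$, and only this block exerts a force, so $\nu=\Ord(T)=o(1)$. Apply Lemma \ref{adiabatic_lemma} to the solution of \eqref{b_eq} that starts in level $J$, and multiply by $\tilde\gamma_J$. This gives
\[
|b^1_{J+1}|=(1+o(1))\,\eta\,|\tilde\gamma_J| .
\]
The electron energy has increased by $(c+\sin^2x^1)|b_{J+1}^1|^2$, and $\E[|\tilde\gamma_J|^2]=(2+o(1))T$. By \eqref{energy},
\[
\mathcal E=\big(2\sin^21+o(1)\big)T\eta^2=\big(2\sin^21+o(1)\big)\frac{M^{3\beta-1}}{\log M},
\]
so that $M^{1/2}\mathcal E\to\infty$.

Here $\alpha/c=M^{3\beta/2}$, and all hypotheses of Theorem \ref{thm} other than \eqref{basis} hold. Taking $\beta$ close to $1/6$ shows that the exponent $1/4$ in \eqref{basis} cannot be increased. Without any condition on the eigenbasis, the theorem is thus true for $c^{-1}=o(M^{1/8})$ and false for $c^{-1}=M^\beta$ with $1/6<\beta<1/5$. We have not determined what happens between these ranges.

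\end{document}
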